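# Localization of Dirac operators on singular degeneracy loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $D_s=D+s\mathcal A$, where $D$ is a Dirac operator and $\mathcal A$ comes from a transverse complex bundle map $\phi$ of general, symmetric or skew type. The degeneracy locus $Z$ of $\phi$ may have singular strata of any depth. For a class of metrics that is never empty, we prove that $D_s$ converges in the norm resolvent sense, at rate $s^{-1/2}$, to an essentially self-adjoint Dirac operator on the smooth part of $Z$. For holomorphic $\phi$ we prove convergence for every Kähler metric. The index of $D$ equals the $L^2$ index on $Z$, and is a characteristic number of a resolution of $Z$. The convergence results also apply to adiabatic limits with jumping fiberwise kernels.

## 1. Introduction

Let $D$ be a Dirac operator on a closed manifold and $\mathcal A$ a self-adjoint bundle map anticommuting with Clifford multiplication. As $s\to\infty$, the eigensections of
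$$D_s=D+s\mathcal A$$
with bounded eigenvalues concentrate on the set $Z$ where $\mathcal A$ is not invertible [PR, M1]. Maridakis [M2] described the low eigensections, and the index, by Dirac operators on $Z$. He assumed that every locus of constant rank is closed, and proposed relating his formula to characteristic numbers of the rank varieties as the next problem.

Closedness is topologically obstructed. Suppose that $\mathcal A$ comes from a generic map $\phi:W\to W'$ of complex bundles of equal rank. By the Thom–Porteous formula, the locus of corank at least two is dual to $(c_2^2-c_1c_3)(W'-W)$. When this class is nonzero, the corank one locus is not closed and $Z$ is singular. At a singular point the normal model is a matrix oscillator whose potential degenerates along an unbounded cone. The spectral gap of the harmonic oscillator, on which the usual argument rests, is lost.

We prove localization across these singularities. The results say that:

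- the bounded part of the spectrum of $D_s$ converges to the spectrum of one Dirac operator on the smooth part of $Z$, and no eigensections remain on the deeper strata;
- for holomorphic $\phi$ this holds for every Kähler metric;
- the index of $D$ is the index of the limit, and is an explicit characteristic number.

The bundles may have infinite rank. As an example, the Dirac spectrum of a collapsing family of curves over a Jacobian converges to a Dirac spectrum on the singular theta divisor.

The deformation goes back to Witten [W]. Prokhorenkov and Richardson [PR] treated isolated singular points, and Bismut and Lebeau [BL] treated resolutions of bundles on complex submanifolds. In these works, as in [M2], its recent application [Le], and the large mass limit of [MOP], the limit lives on a smooth manifold. For adiabatic limits, [BC] and [Da] assume fiberwise kernels of constant dimension, and [Wi] studies eta forms when one eigenvalue crosses zero along a hypersurface.

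Our analysis near the smooth part of $Z$ follows [BL, M2]. The role of a spectral gap on the links is familiar from conic and wedge spaces [Ch, AG, HLV]. The resolution of $Z$ that we use is classical [Fu, Ch. 14]. The new ingredients are a gap for the links of all three families of determinantal cones, a vanishing theorem for the matrix oscillator, and a Hardy inequality uniform in $s$.

Section 2 gives the assumptions and the theorems. Sections 3 and 4 describe $\mathcal A$ and $D_s$ near $Z$. Sections 5 and 6 treat the two model operators. Section 7 deduces spectral separation from the Hardy inequality, which is proved in Section 8. Section 9 treats the holomorphic case and the theta divisor. The characteristic class computation is in the Appendix.

## 2. Transverse perturbations and the main theorems

Let $(X,g)$ be a closed Riemannian $n$-manifold and $S$ a Hermitian Clifford module with a compatible connection. Let $W,W'$ be Hermitian bundles of equal rank with unitary connections. On $E=S\otimes(W\oplus W')$ put
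$$D=\begin{pmatrix}D_{S\otimes W}&0\\0&-D_{S\otimes W'}\end{pmatrix},\qquad \mathcal A=\begin{pmatrix}0&\phi^*\\ \phi&0\end{pmatrix}.$$
The Clifford multiplication $c$ of $D$ anticommutes with $\mathcal A$. We allow three types of $\phi$.

| type | $\phi$ is a section of | $\beta$ | $\mu$ |
|---|---|---|---|
| symmetric | $\mathrm{Sym}^2W^*\otimes L$ | 1 | 1 |
| general | $\mathrm{Hom}(W,W')$ | 2 | 1 |
| skew ($\operatorname{rank}W$ even) | $\Lambda^2W^*\otimes L$ | 4 | 2 |

In the symmetric and skew types, $L$ is a Hermitian line bundle with connection and $W'=W^*\otimes L$. The general type is the complex-linear construction of [PR]. The other two arise by complexifying conjugate-linear perturbations.

In the general type we also allow the *fibered case*. There $W,W'$ are bundles of $L^2$ sections along the closed fibers of a fiber bundle $M\to X$, with the unitary connections induced by a horizontal distribution. The map $\phi$ is a smooth family of first order elliptic differential operators of index zero. Then $D_s$ is elliptic on $M$.

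Let $V_k$ be the space of complex $\mu k\times\mu k$ matrices of the given type, with $|x|^2=\mu^{-1}\operatorname{tr}x^*x$. Singular values occur in groups of $\mu$, and we list one from each group as $\sigma_1\le\sigma_2\le\cdots$. Set
$$Z_k=\{p:\dim\ker\phi_p=\mu k\},\qquad Z=\bigcup_{k\ge1}Z_k,\qquad Z'=\bigcup_{k\ge2}Z_k .$$
Write $K=\ker\phi$ and $K'=\ker\phi^*$. At $p\in Z_k$ the intrinsic derivative $d_p\phi=\mathrm{pr}_{K'}\nabla\phi|_K$ takes values in a space isometric to $V_k$. It is independent of $g$ and of the connections.

**Assumption 1 (transversality).** The map $d_p\phi:T_pX\to V_k$ is onto for every $k$ and every $p\in Z_k$.

In finite rank this holds for generic $\phi$. It makes $Z_k$ a submanifold, in general not closed, whose normal space $N_p$ is mapped isomorphically by $d_p\phi$. The stratum $Z_1$ has codimension two and is dense in $Z$.

**Assumption 2 (small distortion).** At every $p\in Z'$, the ratio of the largest to the smallest singular value of $d_p\phi|_{N_p}$ is at most $1+\delta$.

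The constant $\delta>0$ depends only on $n$ and $\operatorname{rank}S$, and is fixed in Section 8. There is no condition along $Z_1$. Every transverse $\phi$ satisfies Assumption 2 for some metric (Lemma 3.1).

**Definition 2.1.** At $z\in Z_1$ choose an orthonormal basis $\nu_1,\nu_2$ of $N_z$. Let $A_\alpha$ be the compression of $\nabla_{\nu_\alpha}\mathcal A$ to $S\otimes(K\oplus K')$. Let $F_z$ be the top eigenspace of $-\sum_\alpha c(\nu_\alpha)A_\alpha$, and $P:E_z\to F_z$ the orthogonal projection. We show in Section 4 that $(F,P\nabla)$ is a Clifford module with compatible connection over $Z_1$. Its Dirac operator for the induced metric is denoted by $D_Z$.

**Spectral Separation Theorem.** *Under Assumptions 1 and 2, the operator $D_Z$ is essentially self-adjoint on $C_c^\infty(Z_1;F)$ and has compact resolvent. There are isometries $J_s:L^2(Z_1;F)\to L^2(X;E)$ such that, for large $s$,*
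$$\big\|(D_s-i)^{-1}-J_s(D_Z-i)^{-1}J_s^*\big\|\le Cs^{-1/2}.\tag{2.1}$$
*In particular, if $\pm\Lambda$ are not eigenvalues of $D_Z$, then the eigenvalues of $D_s$ and $D_Z$ in $[-\Lambda,\Lambda]$ correspond, with multiplicity, up to $O(s^{-1/2})$.*

Call the data *holomorphic* if $g$ is Kähler, $S=\Lambda^{0,*}X$, $(\nabla^{0,1})^2=0$ on $W$ and $W'$, and $\nabla^{0,1}\phi=0$. Then $F\cong\Lambda^{0,*}Z_1\otimes K'$, and $D_Z=Q_Z+Q_Z^t$ splits into parts of degree $+1$ and $-1$.

**Holomorphic Localization Theorem.** *Suppose that the data are holomorphic and satisfy Assumption 1. Then $Q_Z^2=0$. Let $\bar Q_Z$ be the closure of $Q_Z$ on $C_c^\infty(Z_1;F)$, and realize $D_Z$ as $\bar Q_Z+\bar Q_Z^*$. This operator has compact resolvent, and the left side of (2.1) tends to zero.*

For the index, let $X$ be oriented and of even dimension, let $S=S^+\oplus S^-$ be graded, and let $W$ have finite rank. The even part of $E$ is $(S^-\otimes W)\oplus(S^+\otimes W')$. Let $\omega_S$ be the Atiyah–Singer class, so that $\operatorname{index}D_{S\otimes W}=\int_X\omega_S\operatorname{ch}W$.

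Let $\pi:\mathbb P\to X$ be the bundle of lines $\ell\subset W'^*$, with vertical tangent bundle $T_\pi$. The map $\ell\mapsto\ell\circ\phi$ is a section of $\mathcal V=W^*\otimes\mathcal O(1)$. In the skew type we regard it as a section of $\mathcal V=(W/(\ell\otimes L))^*\otimes\mathcal O(1)$. Let $\widetilde Z$ be its zero set. It maps onto $Z$, and its fiber over a point of $Z_1$ is $\mathbb{CP}^{\mu-1}$.

**Index Localization Theorem.** *In the situation of either theorem above, $\widetilde Z$ is a closed manifold and*
$$\operatorname{index}D=\operatorname{index}D_Z=\int_{\widetilde Z}\pi^*\omega_S\;\operatorname{ch}\mathcal O(1)\;\frac{\operatorname{Td}T_\pi}{\operatorname{Td}\mathcal V}.$$

*Proof.* Choose $\Lambda>0$ smaller than every nonzero $|\lambda|$ in the spectrum of $D_Z$. The isometry $J_s$ of Section 4 is even. By norm convergence of the spectral projections, $\ker D_Z$ is isomorphic, as a graded space, to the spectral subspace of $D_s$ for $[-\Lambda,\Lambda]$ when $s$ is large. The graded dimension of this subspace is $\operatorname{index}D_s=\operatorname{index}D$. The remaining assertions are proved in the Appendix. ∎

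**Remarks.**

1. Let $M\to X$ be a Riemannian submersion of closed spin manifolds with fibers of even dimension. If the fibers are shrunk by the factor $s^{-1}$, a twisted Dirac operator on $M$ becomes unitarily equivalent to $D_s+O(s^{-1})$, where $\phi$ is the fiberwise chiral Dirac operator [BC]. So (2.1) gives the adiabatic limit whenever this family has index zero and satisfies our assumptions.
2. We do not know whether Assumption 2 can be dropped for non-holomorphic $\phi$. Real, quaternionic and Hermitian matrices are not treated here. Conversely, [M2] allows arbitrary real Clifford modules when the strata are closed.

## 3. The perturbation near its strata

Constants are independent of $s\ge1$. Put
$$\|\psi\|_s=\|D_s\psi\|+\|\psi\|,\qquad \sigma=\min(1,\sigma_2(\phi)),\qquad \rho_s=\sigma+s^{-1/2},$$
with $\sigma=1$ if $\operatorname{rank}W=\mu$. The function $\sigma$ is Lipschitz and vanishes exactly on $Z'$.

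We have $D_s^2=D^2+s^2\mathcal A^2+s\sum_i c(e_i)\nabla_i\mathcal A$. Also $\|(\nabla\mathcal A)\psi\|\le C(\|\mathcal A\psi\|+\|\psi\|)$, by ellipticity in the fibered case. Hence
$$\|D\psi\|^2+\tfrac12s^2\|\mathcal A\psi\|^2\le\|D_s\psi\|^2+Cs\|\psi\|^2.\tag{3.1}$$
If $\sum\chi_a^2=1$, the IMS localization formula holds pointwise on $X$:
$$\sum|D_s(\chi_a\psi)|^2=|D_s\psi|^2+\sum|d\chi_a|^2|\psi|^2.\tag{3.2}$$

For $0<\eta<1$ choose a logarithmic cutoff $\chi_\eta$ that vanishes near $Z'$, equals $1$ where $\sigma\ge\eta$, and satisfies $|d\chi_\eta|\le\eta/\sigma$. For $s$ large depending on $\eta$,
$$\|(1-\chi_\eta)\psi\|+\big\||d\chi_\eta|\psi\big\|\le4\eta\|\psi/\rho_s\|.\tag{3.3}$$

**Normal form.** Near $p\in Z_k$ let $\Pi$ be the spectral projection of $\mathcal A$ that extends the projection onto $\ker\mathcal A_p$. It is smooth, has finite rank, and commutes with $c$ and $\mathcal A$. Thus $[D_s,\Pi]$ is bounded independently of $s$. In unitary frames of the range of $\Pi$ that respect the type, $\phi$ is a submersion to $V_k$. So there are coordinates
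$$(y,x)\in\mathbb R^d\times V_k\quad\text{in which}\quad\phi(y,x)=x .$$

A *model datum* consists of a metric, a Clifford module and connections on $\mathbb R^d\times V_k$, together with this $\phi$. It is *flat* if the metric is Euclidean and the connections are trivial. Dividing lengths and $\phi$ by $R$ changes $D_s$ into $R^{-1}D_{sR^2}$ for another model datum. We call this *rescaling by $R$*.

**Lemma 3.1.** *Under Assumption 1 there is a metric for which $d_p\phi|_{N_p}$ is an isometry at every $p\in Z$. For holomorphic $\phi$ it can be chosen Hermitian.*

*Proof.* The requirement is that the transpose of $d_p\phi$ be isometric. This is an affine condition on the metric of $T^*X$. The Euclidean metric of a normal form chart satisfies it throughout the chart, because $d_p\phi$ is then the orthogonal projection onto a corner block. Patch these metrics on $T^*X$ by a partition of unity. If $d_p\phi$ is complex-linear, we may also average over the complex structure. ∎

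The same description shows that, for any metric, the singular values of $d_z\phi|_{N_z}$ are bounded above and below uniformly in $z\in Z_1$. Also, $\sigma_1$ is comparable to the distance to $Z$ near $Z$.

**Geometry at the scale $\sigma$.** For $p\notin Z'$ let $B_p$ be the ball of radius $\kappa\sigma(p)$, with $\kappa$ small and fixed. On $2B_p$, the function $\sigma$ is comparable to $\sigma(p)$, and either $\sigma_1>\sigma/4$ throughout or $\sigma_1<\sigma/2$ throughout.

Where $\sigma_1<\sigma/2$, let $\Pi_1$ be the spectral projection of $\mathcal A$ for $\pm\sigma_1$. Let $E_1$ be its range, with the projected connection. Integrating the resolvent over a circle of radius $\frac34\sigma$ gives
$$|\nabla^j\Pi_1|\le C_j\sigma^{-j},\qquad|\nabla^j(\mathcal A\Pi_1)|\le C_j\sigma^{1-j}.\tag{3.4}$$
After rescaling by $\sigma(p)$, therefore, $E_1$ and $\mathcal A|_{E_1}$ have uniform $C^\infty$ bounds on $2B_p$, and $Z_1$ is cut out with uniformly surjective derivative. It follows that the normal exponential map embeds a tube $\{(z,t):|t|<\varrho(z)\}$ around $Z_1$ in $\{\sigma_1<\sigma/4\}$. Here $\varrho$ is smooth, is comparable to a small multiple of $\kappa\sigma$, and satisfies $|\nabla^j\varrho|\le C_j\sigma^{1-j}$.

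## 4. The operator $D_s$ on the normal fibers of $Z_1$

This section uses only Assumption 1. At $z\in Z_1$ choose $\nu_1,\nu_2$ so that
$$d\phi(\nu_1)=a_1\tau,\qquad d\phi(\nu_2)=ia_2\tau,$$
where $a_\alpha>0$ and $\tau:K\to K'$ is unitary. Write $c_\alpha=c(\nu_\alpha)$. The four operators $c_1,c_2,A_1,A_2$ anticommute, so the operators $M_\alpha=-c_\alpha A_\alpha/a_\alpha$ are commuting self-adjoint involutions. We have $F=\{M_1=M_2=1\}$.

Tangential Clifford multiplication commutes with $M_\alpha$, whereas $c_\alpha$ and $A_\alpha$ anticommute with it. Thus
$$Pc_\alpha P=PA_\alpha P=0.\tag{4.1}$$
In particular $F$ is a Clifford module and $P\nabla$ is compatible.

The normal operator $\mathcal B_s=\sum(c_\alpha\partial_{t_\alpha}+st_\alpha A_\alpha)$ satisfies
$$\mathcal B_s^2=\sum_\alpha\big(-\partial_{t_\alpha}^2+s^2a_\alpha^2t_\alpha^2-sa_\alpha M_\alpha\big).$$
Its kernel is $\exp(-\frac s2\sum a_\alpha t_\alpha^2)F_z$, and the rest of the spectrum of $\mathcal B_s^2$ is at least $2s\min a_\alpha$.

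Cut this Gaussian off at $|t|\sim\varrho(z)$ and normalize it in $L^2(N_z)$. Call the result $\gamma_s$. Define
$$(J_sv)(\exp_zt)=j(z,t)^{-1/2}\gamma_s(z,t)\,v(z),$$
where $j$ is the Jacobian of the exponential map and $v(z)$ is transported radially in $E_1$. Then $J=J_s$ is an isometry. Put
$$\|v\|_Z=\|D_Zv\|+\|v/\sigma\|.$$

**Proposition 4.1.** *There are $s_0$ and $C$ such that the following hold whenever $s\sigma(p)^2\ge s_0$, $\psi\in C_c^\infty(B_p;E)$ and $v\in C_c^\infty(B_p\cap Z_1;F)$.*

*(a) We have $D_sJv-JD_Zv=R'v+R''v$, with both terms supported in $2B_p$, and*
$$J^*R'v=0,\qquad\|R'v\|\le C\|v/\sigma\|,\qquad\|\sigma R''v\|\le Cs^{-1/2}\|v\|_Z.$$

*(b) $\;s^{1/2}\|\psi-JJ^*\psi\|+\|J^*\psi\|_Z\le C(\|D_s\psi\|+\|\psi/\sigma\|)$.*

*(c) $\;\sigma(p)\|J^*D_s\psi-D_ZJ^*\psi\|\le Cs^{-1/2}(\|D_s\psi\|+\|\psi/\sigma\|)$.*

*The statement is local, and its constants are uniform over $C^\infty$-compact families of metrics and connections.*

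*Proof.* If $\sigma_1>\sigma/4$ on $2B_p$, then $J^*\psi=0$ and (3.1) suffices. Otherwise, we first replace $E$ by $E_1$ and rescale so that $\sigma(p)=1$.

In Fermi coordinates and radially parallel frames we have the standard expansions (see [BL, §8] or [M2, §4])
$$D=\sum c_\alpha\partial_{t_\alpha}+\sum c(e_i)\nabla_i^H+O(|t|^2\partial_t+|t|\nabla^H+|t|),$$
$$\mathcal A=\sum t_\alpha A_\alpha+A^{(2)}(t)+O(|t|^3).$$
Here $\nabla^H$ is the horizontal derivative for the normal connection. The quadratic term $A^{(2)}$ takes values in the real span of $A_1,A_2$, since $V_1\cong\mathbb C$. Define
$$j^{1/2}R'v=\sum c(e_i)(\nabla_i^H\gamma_s)v+\gamma_s\Big(\sum c(e_i)(\nabla_iP)v+c(\mathbf n)v+sA^{(2)}(t)v\Big),$$
where $\mathbf n$ is the gradient of $j^{-1/2}$ at $t=0$, a normal vector.

Every term is orthogonal to the range of $J$. This follows from $\int_{N_z}\gamma_s\nabla^H\gamma_s=0$, from $P(\nabla P)P=0$, and from (4.1). Against $\gamma_s$, a factor $t$ has size $s^{-1/2}$ and $\partial_t$ has size $s^{1/2}$, while the cutoff contributes exponentially small terms. So $R'$ is bounded. The remainder has the form $R''v=f_1\nabla v+f_0v$, where $f_0$, $f_1$ and $\nabla^Hf_1$ are $O(s^{-1/2})$ in $L^2(N_z)$. This proves (a). Integration by parts also gives
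$$\|R''^*\psi\|\le Cs^{-1/2}\|\psi\|_{H^1}.$$

Put $u=J^*\psi$ and $\psi'=\psi-Ju$. We claim that
$$s^{1/2}\|\psi'\|+\|\psi'\|_{H^1}\le C\|D_s\psi'\|.\tag{4.2}$$
Split $\psi'$ by (3.2) at $|t|\sim s^{-1/3}$, at a cost $O(s^{2/3})\|\psi'\|^2$. On the outer piece $s^2\mathcal A^2\ge C^{-1}s^{4/3}$, so (3.1) applies. On the inner piece use the Lichnerowicz formula and discard the horizontal derivatives. What remains is the quadratic form of $\mathcal B_s^2$, up to a factor $1+o(1)$ and an error $o(s)\|\psi'\|^2$. Since $J^*\psi'=0$, this piece is fiberwise orthogonal to $\ker\mathcal B_s$ up to an exponentially small error. The oscillator gap bounds the first term of (4.2), and (3.1) then bounds the second.

Now
$$J^*D_s\psi-D_Zu=J^*R''u+(R'+R'')^*\psi'.$$
By (4.2), the norm of this expression is at most $Cs^{-1/2}(\|u\|_{H^1}+\|D_s\psi'\|)$. By (a), $\|D_s\psi'\|\le\|D_s\psi\|+C\|u\|_{H^1}$. For large $s$, the elliptic estimate for $D_Z$ therefore gives
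$$\|u\|_{H^1}+\|D_s\psi'\|\le C\|\psi\|_s.$$
This proves (b) and (c) on $E_1$.

Finally we undo the rescaling and return to $E$. By (3.4), $[D_s,\Pi_1]=O(\sigma^{-1})$. This adds to $R'$ a term of the allowed size with values in $E_1^\perp$. By (3.1),
$$s\sigma(p)\|(1-\Pi_1)\psi\|\le C(\|D_s\psi\|+\|\psi/\sigma\|).$$
Since $s\sigma(p)\ge s^{1/2}$, this controls the additional terms in (b) and (c). ∎

## 5. The Dirac operator on the determinantal cone

Consider the flat datum on $V_k$, with $k\ge2$. Denote its stratum $Z_1$ by $\Sigma$, and the operator of Definition 2.1 by $D_\Sigma$. Then $\Sigma$ is a cone of real dimension $m\ge4$. Its link $Y$ is incomplete when $k\ge3$.

**Proposition 5.1.** *For $0\le a\le\frac{11}{10}$ and $u\in C_c^\infty(\Sigma;F)$,*
$$\big\||x|^aD_\Sigma u\big\|\ge\tfrac1{10}\big\||x|^{a-1}u\big\|.$$
*For $a=0$ the same inequality holds on $\mathbb R^d\times\Sigma$.*

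*Proof.* Put $\Theta=\sum_{i\ge2}\sigma_i^{-2}$. We show that the Lichnerowicz curvature term is at least $-\beta^2\Theta$, and that $\beta^2\Theta$ is a Hardy weight on $\Sigma$.

*Scalar curvature.* A unitary change of basis brings a point of $\Sigma$ to the form $\operatorname{diag}(0,\sigma_2\tau,\dots,\sigma_k\tau)$. Here $\tau=1$, or $\tau$ is the standard symplectic $2\times2$ matrix in the skew type. Write nearby matrices as $\begin{pmatrix}w&b'\\b&\Lambda\end{pmatrix}$, with $w\in V_1\cong\mathbb C$. Then $\Sigma$ is the graph $w=b'\Lambda^{-1}b$.

In unitary coordinates, the quadratic part of $w$ is a sum over $i\ge2$ of $\sigma_i^{-1}$ times
$$\tfrac12z^2,\qquad z_1z_2,\qquad z_1z_4-z_2z_3\qquad(\beta=1,2,4\text{ respectively}),$$
in separate groups of variables. So $\sum|\partial_a\partial_bw|^2=\beta\Theta$ at the base point, and the Gauss equation gives
$$\mathrm{Sc}_\Sigma=-4\beta\Theta.\tag{5.1}$$

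*Twisting curvature.* We may assume that $S$ is the spinor module. The normal projection is $x'\mapsto\mathrm{pr}_{K'}\,x'\,\mathrm{pr}_K$, so $d\phi:N\to\mathrm{Hom}(K,K')$ is parallel. Hence $F$ is a parallel subbundle of $S_\Sigma\otimes S_N\otimes(K\oplus K')$, where $S_\Sigma,S_N$ are local spinor bundles. By (4.1), the resulting connection is $P\nabla$.

We have $M_1M_2=-c_1c_2A_1A_2$ and $A_1A_2=\operatorname{diag}(i,-i)$. Thus the two projections identify $F$ with $S_\Sigma\otimes N^{\pm1/2}\otimes K$ and with $S_\Sigma\otimes N^{\mp1/2}\otimes K'$. Averaging the two descriptions, the twisting curvature is $\Omega=\frac12(\Omega^K+\Omega^{K'})$, where $\tau$ identifies $K'$ with $K$.

The bundle $K$ is the graph of $-\Lambda^{-1}b$, and similarly for $K'$. Therefore
$$\Omega^K=\sum_i\sigma_i^{-2}\,db_i^*\wedge db_i,\qquad\Omega^{K'}=\sum_i\sigma_i^{-2}\,db_i'\wedge db_i'^*,$$
where $b_i,b_i'$ are the $\mu\times\mu$ blocks of $b,b'$. Clifford multiplication by $d\bar z\wedge dz$ has norm $2$. Consider the coefficient of $\sigma_i^{-2}$ in $\Omega$.

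- For $\beta=1$ it vanishes.
- For $\beta=2$ it is $\frac12(d\bar z_1\wedge dz_1-d\bar z_2\wedge dz_2)$, of Clifford norm at most $2$.
- For $\beta=4$ it is the trace-free part of $db_i^*\wedge db_i$. Expand this in Pauli matrices. Each of the two rows of $b_i$ gives three terms, each with a coefficient of the preceding form in suitable unitary coordinates. The norm is at most $12$.

In all three cases
$$|c(\Omega)|\le\beta(\beta-1)\Theta.\tag{5.2}$$

*The Hardy weight.* Let $f$ be the determinant, or the Pfaffian in the skew type, and put $\ell=\log|\partial f|$ on $\Sigma$. In the graph coordinates, $|\partial f|^2=|f(\Lambda)|^2(1+|\partial w|^2)$. Since $\log|f(\Lambda)|$ is pluriharmonic, we obtain
$$|\nabla\ell|^2=\Theta,\qquad\Delta\ell=2\beta\Theta,$$
where $\Delta=\operatorname{div}\operatorname{grad}$. So $G=\exp(-\beta\ell)$ is a positive solution of $-\Delta G=\beta^2\Theta G$.

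The function $G$ is homogeneous, say of degree $\lambda$. On the link it satisfies
$$-\Delta_YG=\big(\beta^2\Theta+\lambda(\lambda+m-2)\big)G.$$
As $\lambda(\lambda+m-2)\ge-(m-2)^2/4$, the ground state substitution gives
$$\int_Y|d\zeta|^2\ge\int_Y\Big(\beta^2\Theta-\frac{(m-2)^2}4\Big)\zeta^2\tag{5.3}$$
for compactly supported Lipschitz functions $\zeta$.

*The link.* With $r=|x|$ we have
$$D_\Sigma=c(\partial_r)\Big(\partial_r+\frac{m-1}{2r}+\frac1rD_Y\Big),$$
where $D_Y$ is a Dirac operator on $Y$ with twisting curvature $\Omega$. Moreover $\mathrm{Sc}_Y=\mathrm{Sc}_\Sigma+(m-1)(m-2)$. Combine the Lichnerowicz formula and Kato's inequality with (5.1)–(5.3). The terms containing $\Theta$ cancel, and for compactly supported $v$ we get
$$\|D_Yv\|^2\ge\frac{m-2}4\|v\|^2\ge\frac12\|v\|^2.$$

Substitute $u=r^{1-a-m/2}v$ and $t=\log r$. In the cylinder norm, $\|r^{a-1}u\|=\|v\|$ and
$$\|r^aD_\Sigma u\|^2=\|\partial_tv\|^2+\|(D_Y+\tfrac12-a)v\|^2\ge\big(2^{-1/2}-|a-\tfrac12|\big)^2\|v\|^2.$$
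This proves the inequality. A factor $\mathbb R^d$ adds $\|\partial_yu\|^2$ to the squared norm on the left. ∎

## 6. The matrix oscillator

Let $H$ be the operator $D_1$ of the flat datum on $V_k$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. For $k=1$ this operator has a Gaussian zero mode. For larger $k$ the following holds.

**Proposition 6.1.** *Let $k\ge2$. If $H\psi=0$ and $\langle x\rangle^b\psi\in L^2$ for some $b>0$, then $\psi=0$.*

*Proof.* Since $\nabla\mathcal A$ is constant, (3.1) holds on $V_k$. Applied to cutoffs of $\langle x\rangle^b\psi$, it shows that $\langle x\rangle^b\nabla\psi$ and $\langle x\rangle^b\mathcal A\psi$ lie in $L^2$. In particular $\langle x\rangle^b(1+\sigma_1)\psi\in L^2$. We prove two bounds for the Fourier transform, which together force $\psi=0$.

*Step 1. As $\varepsilon\to0$,*
$$\int_{|\xi|\le\varepsilon}|\hat\psi|^2=o(\varepsilon^2).\tag{6.1}$$

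Let $n_k=\dim_{\mathbb C}V_k\ge3$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the restriction of $\psi$ to $|x|\le\varepsilon^{-1/2}$. Then $\|\psi_1\|_{L^1}^2\le C\varepsilon^{-n_k}$, so $\psi_1$ contributes $O(\varepsilon^{n_k})$ to the integral. Also $\psi_2=wf$, where $w=(1+\sigma_1)^{-1}$ and $\|f\|^2\le C\varepsilon^b$.

In unitary coordinates on $V_k$ we have $\sigma_1^{-2}\le C\sum_a|\partial_a\log\det x|^2$, because $(x^{-1})^*\in V_k$. On almost every line in the $a$-th coordinate direction, $\partial_a\log\det x$ is a sum of at most $\mu k$ terms $(z-z_j)^{-1}$. Integrating along these lines, the mean of $w^2$ over any polydisc of radius $R\ge2$ is at most $CR^{-2}\log R$.

Let $k_\varepsilon$ be the $L^1$-preserving dilate, to scale $\varepsilon^{-1}$, of a fixed Schwartz function, chosen so that $\hat k_\varepsilon=1$ on $|\xi|\le\varepsilon$. By Cauchy–Schwarz,
$$\|k_\varepsilon*(wf)\|^2\le\big\||k_\varepsilon|*w^2\big\|_\infty\|k_\varepsilon\|_{L^1}\|f\|^2\le C\varepsilon^{2+b}\log(1/\varepsilon).$$
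This proves (6.1).

*Step 2. We have*
$$\int_{|\xi|>\varepsilon}|\hat\psi|^2\le C\varepsilon^{-2}\int_{|\xi|\le\varepsilon}|\hat\psi|^2.\tag{6.2}$$

We may take $S=\Lambda^{0,*}V_k$. Put $q=\sqrt2\,\bar\partial$ and $Q(u,v)=(qu,\,xu-qv)$. Then $H=Q+Q^*$, and $Q^2=0$ since $x$ is holomorphic. So $Q\psi$ and $Q^*\psi$ are orthogonal, and both vanish. For $\psi=(u,v)$ this says
$$qu=0,\qquad qv=xu,\qquad q^*u=-x^*v,\qquad q^*v=0.$$

Let $\theta$ be a smooth Fourier multiplier at scale $\varepsilon$ with values in $[0,1]$, equal to $0$ for $|\xi|\le\varepsilon/2$ and to $1$ for $|\xi|\ge\varepsilon$. Put $G=\theta|\xi|^{-2}q^*$, so that $qG+Gq=\theta$. The commutator $T=[x,G]$ is a Fourier multiplier whose symbol consists of first derivatives of the symbol of $G$. Hence $|T(\xi)|\le C\varepsilon^{-2}$. The four equations give
$$\langle\theta u,u\rangle=\langle Gu,q^*u\rangle=-\langle xGu,v\rangle=-\langle Gqv,v\rangle-\langle Tu,v\rangle=-\langle\theta v,v\rangle-\langle Tu,v\rangle.$$
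Thus $\langle\theta\psi,\psi\rangle=-\langle Tu,v\rangle$.

Since $[x,q]=0$, we have $qT+Tq=[x,\theta]$, whose symbol vanishes for $|\xi|>\varepsilon$. At such $\xi$, the vector $T(\xi)\hat u$ lies in $\ker q(\xi)=\operatorname{im}q(\xi)$. It is therefore orthogonal to $\hat v\in\ker q(\xi)^*$. Only $|\xi|\le\varepsilon$ contributes to $\langle Tu,v\rangle$, and (6.2) follows. ∎

## 7. Convergence and separation of the spectrum

The main estimate is the following. It is proved in Section 8.

**Theorem 7.1.** *Under Assumptions 1 and 2, for all $s\ge1$ and all smooth $\psi$,*
$$\|\psi/\rho_s\|\le C\|\psi\|_s.\tag{7.1}$$

*Proof of the Spectral Separation Theorem.* Take a Whitney partition of unity $\sum\chi_a=1$ on $X\setminus Z'$, subordinate to balls $B_{p_a}$ whose doubles have bounded overlap, with $|d\chi_a|\le C/\sigma$. Let $\theta_s$ be the sum of those $\chi_a$ for which $s\sigma(p_a)^2\ge s_0$. On the support of $\theta_s$, the functions $\sigma$ and $\rho_s$ are comparable. On the support of $1-\theta_s$ we have $\rho_s\le Cs^{-1/2}$.

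Put $u=J^*(\theta_s\psi)\in C_c^\infty(Z_1;F)$. Sum the squares of Proposition 4.1(b) over these balls, and use (7.1) for the error terms and for $(1-\theta_s)\psi$. This gives
$$s^{1/2}\|\psi-Ju\|+\|u\|_Z\le C\|\psi\|_s.\tag{7.2}$$

Next we show that, for $v\in C_c^\infty(Z_1;F)$,
$$\big|\langle D_s\psi,Jv\rangle-\langle\psi,JD_Zv\rangle\big|\le Cs^{-1/2}\|\psi\|_s\|v\|_Z.\tag{7.3}$$
By Proposition 4.1(a), the contribution of $\theta_sv$ is at most
$$C\|\psi-Ju\|\,\|v/\sigma\|+Cs^{-1/2}\|\psi/\rho_s\|\,\|v\|_Z.$$
For $v_0=(1-\theta_s)v$ we estimate the two terms separately. We have $\|v_0\|\le Cs^{-1/2}\|v/\sigma\|$ and $\|D_Zv_0\|\le C\|v\|_Z$. On the support of $JD_Zv_0$, the norm of $\psi$ is at most $Cs^{-1/2}\|\psi/\rho_s\|$. Now (7.1) and (7.2) give (7.3).

Let $\mathcal D\subset L^2$ be the completion of $C_c^\infty(Z_1;F)$ in $\|\cdot\|_Z$. The operator $D_Z$ is symmetric on $\mathcal D$. The inclusion $\mathcal D\subset L^2$ is compact, by Rellich's lemma and the weight $1/\sigma$.

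Given $f\in L^2(Z_1;F)$, apply (7.2) to $\psi_s=(D_s\pm i)^{-1}Jf$. A subsequence of the resulting sections $u_s$ converges weakly in $\mathcal D$ to some $u$ with $\|u\|_Z\le C\|f\|$. By (7.3), $(D_Z\pm i)u=f$. Hence $D_Z$ is self-adjoint on $\mathcal D$, has $C_c^\infty$ as a core, and has compact resolvent.

Finally, let $\psi=(D_s-i)^{-1}f'$ and $v=(D_Z+i)^{-1}f$. Then
$$\big\langle J^*\psi-(D_Z-i)^{-1}J^*f',\,f\big\rangle=\langle\psi,JD_Zv\rangle-\langle D_s\psi,Jv\rangle.$$
Inequality (7.3) extends to $v\in\mathcal D$, and bounds this by $Cs^{-1/2}\|f'\|\|f\|$. By (7.2), also $\|\psi-JJ^*\psi\|\le Cs^{-1/2}\|f'\|$. This proves (2.1). The statement about eigenvalues follows by contour integration of the resolvents. ∎

## 8. A Hardy type inequality

We prove Theorem 7.1 by induction on the corank. Give the model data on $\mathbb R^d\times V_k$ the topology of uniform convergence of all derivatives of the metric and the connection forms. For $k\ge2$ consider the following statement.

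**$(H_k)$** *For each $d$ there are an open neighborhood $\mathcal U$ of the flat datum and a constant $C$ such that $\|\psi/\rho_s\|\le C\|D_s\psi\|$ for all data in $\mathcal U$, all $s\ge1$, and all $\psi$ supported in the unit ball.*

**Lemma 8.1.** *Assume $(H_k)$. There is $\delta_k>0$, depending only on $n$ and $\operatorname{rank}S$, with the following property. If the distortion at $p\in Z_k$ is at most $1+\delta_k$, then (7.1) holds for sections supported near $p$. It holds uniformly under $C^\infty$-small changes of the metric and connections.*

*Proof.* Multiply $\phi$ by a constant, which can be absorbed in $s$. Choose the normal form coordinates so that the metric at $p$ is within $O(\delta_k)$ of the Euclidean one. Rescale a small ball to radius $2$, and interpolate to the flat datum outside the unit ball. If $\delta_k$ and the ball are small, the result lies in $\mathcal U$, and the same is true for nearby data.

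This bounds $\Pi\psi$ for large $s$. By (3.1), $\|(1-\Pi)\psi\|\le Cs^{-1}\|\psi\|_s$, while $\rho_s^{-1}\le s^{1/2}$. For bounded $s$ the inequality is trivial. ∎

Theorem 7.1 follows from the statements $(H_k)$ by a finite partition of unity, since (7.1) is trivial away from $Z'$. We take $\delta=\min\delta_k$, over the finitely many $k$ with $\dim_{\mathbb R}V_k\le n$.

Fix $k\ge2$ and assume $(H_l)$ for $2\le l<k$. The flat datum has distortion $1$ everywhere, and only the strata with $l<k$ meet $\{x\ne0\}$. So Lemma 8.1 gives
$$\text{(7.1) holds on each compact subset of }\{x\neq0\},\text{ uniformly for data near the flat one.}\tag{8.1}$$

**Lemma 8.2.** *Let $\mathcal K\subset\{x\ne0\}$ be compact. Suppose that $a=0$, or that $d=0$ and $0\le a\le\frac{11}{10}$. Consider a sequence of data tending to the flat one, with parameters $s\to\infty$. Then eventually*
$$\big\||x|^aD_s\psi\big\|\ge\tfrac1{11}\big\||x|^{a-1}\psi\big\|$$
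*for all $\psi$ supported in $\mathcal K$.*

*Proof.* Normalize $\|\psi\|_s=1$. Fix $\eta$ and put $u=J^*(\chi_\eta\psi)$. Proposition 4.1 gives, uniformly in $\psi$,
$$\chi_\eta\psi=Ju+o(1),\qquad D_Zu=J^*D_s(\chi_\eta\psi)+o(1),\qquad\|u\|_{H^1}\le C_\eta.$$
On the relevant compact subset of $Z_1$, the bundles $F$ and the operators $D_Z$ converge smoothly to those of the flat datum. Also $J$ commutes with smooth weights up to $O(s^{-1/2})$.

Apply Proposition 5.1 to $u$, and remove $\chi_\eta$ using (3.3) and (8.1). We get
$$\tfrac1{10}\big\||x|^{a-1}\psi\big\|\le\big\||x|^aD_s\psi\big\|+C\eta+o(1),$$
with $C$ independent of $\eta$. The sum of the two weighted norms is bounded below, because $\|\psi\|_s=1$. So the error can be absorbed when $\eta$ is small. ∎

**Lemma 8.3.** *Put $r_s=(|x|^2+s^{-1})^{1/2}$. There is $h\in(0,\frac1{11})$ such that the flat datum satisfies $\|D_s\psi\|\ge h\|\psi/r_s\|$ for all $s>0$ and all compactly supported $\psi$.*

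*Proof.* The variables $y$ add $\|\partial_y\psi\|^2$ to $\|D_s\psi\|^2$. By scaling, it therefore suffices to treat $H$.

Choose a partition $\sum\chi_i^2=1$ of $V_k\setminus0$, subordinate to annuli of a fixed large ratio, with $\sum|d\chi_i|^2\le10^{-4}|x|^{-2}$. Rescaling an annulus of inner radius $R$ turns $H$ into $R^{-1}D_{R^2}$. By Lemma 8.2 and (3.2), for each $a\in[0,\frac{11}{10}]$ there is $R_a$ such that
$$\big\||x|^aH\psi\big\|\ge\tfrac1{12}\big\||x|^{a-1}\psi\big\|\quad\text{if }\operatorname{supp}\psi\subset\{|x|>R_a\}.\tag{8.2}$$
By cutting off at infinity, this holds whenever both sides are finite.

Suppose that the lemma fails. Then there are $\psi_j$ with $\|\psi_j/\langle x\rangle\|=1$ and $\|H\psi_j\|\to0$. By (8.2) with $a=0$, their norms on a fixed ball stay away from zero. Rellich's lemma yields $\psi\ne0$ with $H\psi=0$ and $\langle x\rangle^{-1}\psi\in L^2$.

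Suppose that $\langle x\rangle^{a-1}\psi\in L^2$ for some $a\in[0,\frac{11}{10}]$. Apply (8.2) to
$$\psi_T=\chi\min(|x|,T)^{1/20}\psi,$$
where $\chi$ is supported in $|x|>R_a$ and equals $1$ near infinity. We obtain
$$\big(\tfrac1{12}-\tfrac1{20}\big)\big\||x|^{a-1}\psi_T\big\|\le C$$
uniformly in $T$. Thus $a$ improves to $a+\frac1{20}$. Starting from $a=0$, we reach $\langle x\rangle^{1/10}\psi\in L^2$. This contradicts Proposition 6.1. ∎

*Proof of $(H_k)$.* We first show that, for data near the flat one, $s\ge1$, and $\psi$ supported in the unit ball,
$$\|D_s\psi\|\ge\tfrac h4\|\psi/r_s\|.\tag{8.3}$$
Cut off slowly in $\log r_s$, and then in $y$. This gives a partition $\sum\chi_a^2=1$ with $\sum|d\chi_a|^2\le(h/4)^2r_s^{-2}$, whose members are supported in sets
$$\{R\le r_s\le C_0R,\ \ |y-y_0|\le C_0R\}.$$
Here $C_0$ depends only on $h$ and $d$, and only $R\le2$ is relevant. By (3.2), it suffices to prove (8.3) with the constant $h/2$ for sections supported in one such set.

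Suppose that this fails along a sequence of data tending to the flat one. Translate in $y$ and rescale by $R$. The data still tend to the flat one, the supports lie in a fixed compact set, and the new parameters satisfy $s'=sR^2\ge C_0^{-2}$. After passing to a subsequence there are two cases.

- If $s'$ is bounded, then $D_{s'}$ differs from the flat operator by $o(1)$ as a map $H^1\to L^2$. With the elliptic estimate, this contradicts Lemma 8.3.
- If $s'\to\infty$, then the supports eventually lie in $|x|\ge\frac12$. This contradicts Lemma 8.2.

So (8.3) holds. It remains to replace $r_s$ by $\rho_s$. The two are comparable where $|x|\le2s^{-1/2}$. Cover the rest of the unit ball, with bounded overlap, by balls with centers $(y_a,x_a)$ and radii $|x_a|/2$. Take subordinate cutoffs $\chi_a$ with $|d\chi_a|\le C/r_s$. Rescaling by $|x_a|$ and using (8.1) gives
$$\|\chi_a\psi/\rho_s\|\le C\big(\|D_s(\chi_a\psi)\|+\|\chi_a\psi/r_s\|\big).$$
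Sum the squares and apply (8.3). This proves $(H_k)$, and with it Theorem 7.1. ∎

## 9. Holomorphic perturbations and the theta divisor

For holomorphic data put $q=\sqrt2\,\bar\partial$ and $Q(u,v)=(qu,\,s\phi u-qv)$. Then $Q^2=0$ and $D_s=Q+Q^*$.

Give $\Lambda^{0,j}\otimes W$ degree $j-1$ and $\Lambda^{0,j}\otimes W'$ degree $j$. The operator $D_s^2$ preserves degree, and so does its coefficient $\sum c(e_i)\nabla_i\mathcal A$. Hence $F$ is graded and $J$ preserves degree. Projection to the second summand identifies $F$ with $\Lambda^{0,*}Z_1\otimes K'$.

To remove Assumption 2 we use the fact, standard for Hilbert complexes [BrL], that $Q$ does not depend on the metric.

*Proof of the Holomorphic Localization Theorem.*

*Step 1: a decomposition.* Let $g'$ be the Hermitian metric of Lemma 3.1, and $Q^\dagger$ the adjoint of $Q$ for $g'$. The operator $Q+Q^\dagger$ differs from an operator $D_s$ for $g'$ by a bundle map independent of $s$. So it satisfies (7.1). Put
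$$G=(1+QQ^\dagger+Q^\dagger Q)^{-1},\qquad\psi_1=G\psi+Q^\dagger GQ\psi,\qquad\psi_2=Q^\dagger G\psi.$$
The sections $\psi_j$, $Q\psi_j$ and $Q^\dagger\psi_j$ have norm at most $C(\|\psi\|+\|Q\psi\|)$. Returning to $g$, we obtain
$$\psi=\psi_1+Q\psi_2,\qquad\|\psi_j/\rho_s\|+\|Q\psi_j\|\le C\|\psi\|_s.\tag{9.1}$$

*Step 2: compactness.* Let $\theta=1-\chi_\eta$. By (3.3) and (9.1), for large $s$,
$$\|\theta\psi\|^2=\langle\theta^2\psi,\psi_1\rangle+\langle Q^*(\theta^2\psi),\psi_2\rangle\le C\eta\|\psi\|_s^2.$$
Combine this with Proposition 4.1(b) for $\chi_\eta\psi$ and Rellich's lemma. It follows that any sequence with $s\to\infty$ and $\|\psi\|_s$ bounded has a subsequence along which $\|\psi-Ju\|\to0$, for some $u\in L^2(Z_1;F)$.

*Step 3: test sections.* Let $v\in C_c^\infty(Z_1;F)$ have pure degree. Proposition 4.1(c) gives
$$\big|\langle D_s\psi,Jv\rangle-\langle\psi,JD_Zv\rangle\big|\le C_vs^{-1/2}\|\psi\|_s.\tag{9.2}$$
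Apply this to the components of $\psi$ of pure degree. We get the same estimate with $(D_s,D_Z)$ replaced by $(Q,Q_Z^t)$ or by $(Q^*,Q_Z)$.

Put $\xi_s=(D_s-i)^{-1}J(D_Z-i)v$. Pairing $\xi_s-Jv$ with $(D_s+i)\psi$ and using (9.2) shows that $\xi_s=Jv+o(1)$. Hence $D_s\xi_s=JD_Zv+o(1)$. By the two variants of (9.2),
$$J^*Q\xi_s\rightharpoonup Q_Zv,\qquad J^*Q^*\xi_s\rightharpoonup Q_Z^tv.$$
Moreover $\|Q\xi_s\|^2+\|Q^*\xi_s\|^2=\|D_s\xi_s\|^2$ tends to $\|Q_Zv\|^2+\|Q_Z^tv\|^2$. Therefore
$$Q\xi_s=JQ_Zv+o(1),\qquad Q^*\xi_s=JQ_Z^tv+o(1).\tag{9.3}$$
The ranges of $Q$ and $Q^*$ are orthogonal, so (9.3), applied to two test sections, gives $Q_Z^2=0$. In particular $\bar Q_Z+\bar Q_Z^*$ is self-adjoint.

*Step 4: the domain.* Let $u$ be a limit as in Step 2. By (9.2), $Q_Z^tu\in L^2$ as a distribution, so $u\in\operatorname{Dom}\bar Q_Z^*$.

Pass to weak limits $u_j$ of $J^*\psi_j$ in (9.1). Then $u_j/\sigma\in L^2$. Testing against $\xi_s$ and using (9.3) gives $J^*Q\psi_j\rightharpoonup Q_Zu_j$. Thus $Q_Zu_j\in L^2$ and
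$$u=u_1+Q_Zu_2.$$
The compactly supported sections $\chi_\eta u_j$ converge to $u_j$ in the graph norm of $Q_Z$. By Friedrichs mollification, $u_j\in\operatorname{Dom}\bar Q_Z$. Since $\bar Q_Z$ maps its domain into its kernel, $u\in\operatorname{Dom}\bar Q_Z$ as well.

*Step 5: conclusion.* Let $\mathcal R=(\bar Q_Z+\bar Q_Z^*-i)^{-1}$. Steps 2–4 show that if $f_s$ is bounded and $J^*f_s\rightharpoonup f$ along a sequence $s\to\infty$, then
$$\|(D_s-i)^{-1}f_s-J\mathcal Rf\|\to0.\tag{9.4}$$
In particular $J^*(D_s-i)^{-1}J\to\mathcal R$ strongly.

Given $f_j\rightharpoonup0$, choose $s_j\to\infty$ so fast that $J^*(D_{s_j}-i)^{-1}Jf_j-\mathcal Rf_j\to0$. Then (9.4) gives $\mathcal Rf_j\to0$, so $\mathcal R$ is compact. We may therefore replace $\mathcal Rf$ in (9.4) by $\mathcal RJ^*f_s$. Every bounded sequence has a weakly convergent subsequence, so norm convergence follows. ∎

**Example.** Let $\Gamma$ be a general curve of genus $\gamma\ge2$, and $X=\mathrm{Pic}^{\gamma-1}(\Gamma)$ with its flat metric. Give a Poincaré bundle on $X\times\Gamma$ a Hermitian metric. Let $\phi=\sqrt2\,\bar\partial_\Gamma$, a holomorphic family of index zero. Then $D_s$ is unitarily equivalent to the twisted Dolbeault–Dirac operator of the metric $g_X+s^{-2}g_\Gamma$.

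The intrinsic derivative at a line bundle $\mathcal L$ is dual to the Petri map
$$H^0(\mathcal L)\otimes H^0(K_\Gamma\otimes\mathcal L^{-1})\to H^0(K_\Gamma),$$
which is injective for a general curve by Gieseker's theorem [Gi]. So Assumption 1 holds. Here $Z$ is the theta divisor and $Z_1$ is its smooth part. By Brill–Noether theory, $Z_k$ is nonempty whenever $k^2\le\gamma$.

Thus, as the curve collapses, the Dirac spectrum of $X\times\Gamma$ converges to that of an $L^2$ Dolbeault complex on the theta divisor. The number of singular strata of this divisor is unbounded as the genus grows.

## Appendix. The characteristic number

We first check that the section of $\mathcal V$ is transverse to zero. At $(p,\ell)\in\widetilde Z$, its derivative along the fiber of $\pi$ has as image the annihilator of $K_p$. Modulo this image, its derivative along $X$ is $\ell\circ d_p\phi$. By Assumption 1, this covers all of $K_p^*$ in the general and symmetric types. In the skew type it covers all functionals on $K_p$ that vanish on $\ell\otimes L$. So $\widetilde Z$ is a closed oriented manifold, dual to $c_{\rm top}(\mathcal V)$.

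Let $r=\operatorname{rank}W$, and consider the cohomology of $\Lambda^i\mathcal V^*\otimes\mathcal O(1)$ on the fibers $\mathbb{CP}^{r-1}$. For $i=0$ it is $W'$ and for $i=1$ it is $W$, both in degree zero. For $i\ge2$ it vanishes:

- In the general and symmetric types, the bundle is a sum of copies of $\mathcal O(1-i)$ with $i\le r$.
- In the skew type it is $\Omega^j(t)$, with $j=r-1-i$ and $t=r+1-2i$. Here $j-(r-1)\le t\le j$, and $t\ne0$ because $r$ is even. Bott's formula gives the vanishing.

Apply the Riemann–Roch formula for the projective bundle $\pi$, together with the identity $\sum(-1)^i\operatorname{ch}\Lambda^i\mathcal V^*=c_{\rm top}(\mathcal V)/\operatorname{Td}\mathcal V$. We get
$$\operatorname{ch}W'-\operatorname{ch}W=\pi_*\Big(c_{\rm top}(\mathcal V)\operatorname{ch}\mathcal O(1)\frac{\operatorname{Td}T_\pi}{\operatorname{Td}\mathcal V}\Big).$$
Multiplying by $\omega_S$ and integrating over $X$ completes the proof of the Index Localization Theorem. ∎
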